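\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[Weak-H\"older continuity of the Lyapunov exponent]{A short proof of pointwise weak-H\"older continuity of the Lyapunov exponent for analytic multi-frequency $M(2,\C)$ cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Powell showed that the Lyapunov exponent of an analytic quasi-periodic $M(2,\C)$ cocycle is pointwise weak-H\"older continuous, jointly in cocycle and frequency, wherever it is positive and the frequency is Diophantine. We give a short, self-contained proof with an explicit exponent. A pigeonhole argument shows that every frequency has few resonant dyadic scales, and this replaces the multiscale analysis of resonances.
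\end{abstract}

\maketitle

\section{Introduction}

This note concerns the dependence of the Lyapunov exponent of a quasi-periodic cocycle on the cocycle and on its frequency. Write $\T^d=\R^d/\Z^d$. Let $C_\rho$ consist of the $\Z^d$-periodic holomorphic maps from $\{z\in\C^d:\max_j|\Im z_j|<\rho\}$ to the space $M(2,\C)$ of complex $2\times2$ matrices, with
\[
\norm{A}_\rho=\sup_{\max_j|\Im z_j|<\rho/2}\norm{A(z)}.
\]
For matrices $\norm{\cdot}$ is the operator norm, and on a torus it is the Euclidean distance to $0$. The iterates of $A\in C_\rho$ over the translation by $\omega\in\T^d$ are
\[
A_n(z)=A(z+(n-1)\omega)\cdots A(z+\omega)A(z).
\]
Transfer matrices of quasi-periodic Jacobi operators have this form, and their determinants may have zeros. We allow such zeros. As in \cite{P2}, we work with the normalization $\tilde A=|\det A|^{-1/2}A$, which presupposes only that $\det A\not\equiv0$, and put
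\[
L_n(A,\omega)=\frac1n\int_{\T^d}\ln\|\tilde A_n(x)\|\,dx,\qquad
L(A,\omega)=\lim_{n\to\infty}L_n(A,\omega).
\]
By subadditivity, $L=\inf_nL_n\ge0$. The upper Lyapunov exponent of $A$ itself is $L'=L+\frac12\int_{\T^d}\ln|\det A|$.

For a fixed Diophantine frequency, quantitative continuity of a positive exponent goes back to Goldstein and Schlag \cite{GS}, who combined large deviations with their Avalanche Principle. Their method was extended to larger matrices and to singular cocycles in \cite{S,DK1,DK2}. Joint continuity in cocycle and frequency is due to Bourgain and Jitomirskaya \cite{BJ} for $d=1$ (see also \cite{AJS}) and to Bourgain \cite{B} for $d>1$, in the Schr\"odinger setting. Powell \cite{P1} carried Bourgain's argument over to $M(2,\C)$, and then obtained a joint modulus of continuity \cite[Theorem 1.1]{P2}. That is the result we reprove.

\begin{theorem}\label{thm:main}
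Let $A\in C_\rho$ with $\det A\not\equiv0$. Assume that $L(A,\omega)>0$ and that, for some $\tau>0$ and $\sigma\ge1$,
\begin{equation}\label{eq:DC}
\norm{k\cdot\omega}\ge\tau|k|^{-\sigma}\qquad(k\in\Z^d\setminus\{0\}).
\end{equation}
Then there are $\delta_1,c,C>0$ such that, whenever $B\in C_\rho$ and $\alpha\in\T^d$ satisfy $0<\delta:=\norm{A-B}_\rho+\norm{\omega-\alpha}<\delta_1$,
\[
|L(A,\omega)-L(B,\alpha)|\le C\exp\{-c(-\ln\delta)^\gamma\},\qquad
\gamma=\frac1{1+6(d+1)(d+\sigma+1)}.
\]
The same estimate holds for $L'$.
\end{theorem}

\begin{remark}
The main difficulty is that $\alpha$ satisfies no arithmetic condition. The proof in \cite{P2} runs an induction over rapidly growing scales and, to pass to the limit at $\alpha$, quotes \cite[Lemma 7.1]{P1}. That lemma rests on a second induction, adapted from \cite{B}, which distinguishes Diophantine, Liouville and mixed regimes and changes coordinates on the torus between steps.

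We need neither induction. Instead we repeatedly double the scale, using an identity for four matrices. Apart from an exponentially small term, the error at scale $n$ is controlled by the change in $\frac1n\ln\|\tilde B_n\|$ and $\frac1{2n}\ln\|\tilde B_{2n}\|$ under translation by $n\alpha$, $2\alpha n$ and $3\alpha n$. The key point is that \emph{these errors are summable over all dyadic $n$, uniformly in $\alpha$}. A single small exceptional set therefore serves for all scales. The proof assumes only textbook facts about subharmonic and plurisubharmonic functions.
\end{remark}

\begin{remark}
Several ingredients are borrowed, although we prove them all. Approximating $L$ by $2L_{2N}-L_N$ is the strategy of \cite{GS}. Lemma \ref{lem:four} is the Avalanche Principle of \cite{GS} for four factors, seen from the rank-one viewpoint of \cite{S}. Lemma \ref{lem:cartan} is a form of Cartan's estimate (compare \cite{Br}), and Lemma \ref{lem:bounds} corresponds to the uniform {\L}ojasiewicz inequality of \cite{DK1}. Large deviation estimates like Lemma \ref{lem:LDT} originate in \cite{BG,GS}; versions close to ours, and the use of continuity under small translations when arithmetic fails, are in \cite{B,P1}. The pigeonhole step in Lemma \ref{lem:count} is familiar from Erd\H os's problem on distinct subset sums. What we have not found elsewhere is that lemma and its use in Section \ref{sec:rate}.
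\end{remark}

Section \ref{sec:prelim} contains the preliminary estimates, and Section \ref{sec:finite} treats $L_n$ at a fixed scale. Section \ref{sec:rate} gives a rate of convergence for arbitrary frequencies. The Diophantine condition enters only in Section \ref{sec:end}, where Theorem \ref{thm:main} is deduced.

\section{Preliminaries: uniform bounds, large deviations, and products of four matrices}\label{sec:prelim}

We abbreviate plurisubharmonic to psh. The first lemma will handle both the zeros of the determinant and the large deviations.

\begin{lemma}\label{lem:cartan}
For each $R>0$ there are $c,C>0$, depending only on $R$ and $d$, such that every psh function $V\le0$ on $\{z\in\C^d:|\Im z|<1\}$ with $V(0)\ge-1$ satisfies
\[
\int_{x\in\R^d,\ |x|\le R}e^{-cV(x)}\,dx\le C.
\]
\end{lemma}

\begin{proof}
Use polar coordinates and restrict $V$ to the complexification of each real line through $0$. This reduces the claim to $d=1$. The map $\tanh(\pi z/4)$ takes the strip onto the unit disc, and $[-R,R]$ diffeomorphically onto some $[-a,a]$ with $a<1$. So we may work on the disc and integrate over $[-a,a]$.

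The Riesz decomposition \cite[Section 4.5]{R} gives a harmonic function $H\ge0$ and a positive measure $\mu$ with
\[
-V(t)=H(t)+\int G(t,\zeta)\,d\mu(\zeta),\qquad G(t,\zeta)=\ln\left|\frac{1-\bar\zeta t}{t-\zeta}\right|.
\]
Since $V(0)\ge-1$, both $H(0)$ and the mass of $\nu=G(0,\cdot)\mu$ are at most $1$. For $|t|\le a$ we have
\[
H(t)\le C_0,\qquad G(t,\zeta)\le C_0\,G(0,\zeta)\ln\frac4{|t-\zeta|},
\]
with $C_0=C_0(a)$. Indeed, Harnack's inequality gives the first bound, and also the second when $|\zeta|>(1+a)/2$. For the other $\zeta$, use $G(0,\zeta)\ge\ln\frac2{1+a}$. Enlarge $\nu$ to a probability measure on the disc. By Jensen's inequality,
\[
e^{-V(t)/(2C_0)}\le 2e^{1/2}\int|t-\zeta|^{-1/2}\,d\nu(\zeta),
\]
and the right side has bounded integral over $[-a,a]$.
\end{proof}

Fix $A\in C_\rho$ with $\det A\not\equiv0$. Multiplying all cocycles by one positive constant, we may assume $\norm A_\rho\le1/2$. Unless stated otherwise, the positive constants $c,C$ depend only on $A,\rho,d$, and may change from line to line. For $\norm{B-A}_\rho<1/2$ and $\alpha\in\T^d$, let $B_n$ be the iterates of $B$ over $\alpha$, and set
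\[
g=\tfrac12\ln|\det B|,\qquad g_n=\frac1n\sum_{j=0}^{n-1}g(\cdot+j\alpha),\qquad u_n=\frac1n\ln\norm{B_n}.
\]
These functions are psh on $|\Im z|<\rho/2$. There $g_n\le u_n\le0$, because $|\det B_n|\le\norm{B_n}^2\le1$. The function
\[
\ell_n=u_n-g_n=\frac1n\ln\|\tilde B_n\|
\]
is defined almost everywhere on $\T^d$ and has mean $L_n=L_n(B,\alpha)$. We write $\bar v(y)=\int_{\T^d}v(x+iy)\,dx$.

\begin{lemma}\label{lem:bounds}
There are $\delta_0,r_0,b\in(0,1/2)$, depending only on $A,\rho,d$, such that for $\norm{B-A}_\rho<\delta_0$, all $\alpha$ and $n$, and $v\in\{u_n,g_n\}$,
\begin{align}
\int_{\T^d}e^{-bv(x+iy)}\,dx&\le C&&(|y|\le3r_0),\label{eq:exp}\\
|\bar v(y)-\bar v(y')|&\le C|y-y'|&&(|y|,|y'|\le2r_0).\label{eq:lip}
\end{align}
In particular, $\norm{\ell_n}_{L^4(\T^d)}\le C$.
\end{lemma}

\begin{proof}
Pick a real $x_0$ with $\det A(x_0)\ne0$. If $\delta_0$ and $r_0\le\rho/8$ are small, then $g(x_0+iy)\ge-C$ for $|y|\le3r_0$. Lemma \ref{lem:cartan}, applied to $V(z)=g(x_0+iy+r_0z)/C$ with $R=\sqrt d/r_0$, gives \eqref{eq:exp} for $g$. It follows for $g_n$ by convexity of the exponential, and then for $u_n\ge g_n$.

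The function $z\mapsto\bar v(\Im z)$ is an average of real translates of $v$, hence psh. Thus $\bar v$ is convex. It is bounded on $|y|\le3r_0$ by \eqref{eq:exp}, so it is uniformly Lipschitz on $|y|\le2r_0$.
\end{proof}

From now on $\norm{B-A}_\rho<\delta_0$. The functions $u_n$ and $g_n$ change little under small translations, and also under translation by $j\alpha$ when $|j|/n$ is small. Both facts are captured by the quantity
\[
D_n(h)=\min_{j\in\Z}\left(\frac{|j|}n+\norm{h-j\alpha}\right),\qquad h\in\T^d.
\]
It is subadditive in $h$, nonincreasing in $n$, and at most $\sqrt d$.

\begin{lemma}\label{lem:shift}
For $v\in\{u_n,g_n\}$, $|y|\le r_0$ and $h\in\T^d$,
\[
\phi(h):=\int_{\T^d}|v(x+h+iy)-v(x+iy)|\,dx\le CD_n(h)^{1/2}.
\]
\end{lemma}

\begin{proof}
As $\phi$ is even and subadditive, it suffices to show that $\phi(\alpha)\le C/n$ and $\phi(h)\le C\norm h^{1/2}$.

The singular values of $B(z)$ lie in $[e^{2g(z)},1]$, and $B_n(z+\alpha)B(z)=B(z+n\alpha)B_n(z)$. Hence
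\[
n|u_n(z+\alpha)-u_n(z)|\le2|g(z)|+2|g(z+n\alpha)|.
\]
The same bound for $g_n$ is immediate. Now \eqref{eq:exp} gives $\phi(\alpha)\le C/n$.

For $0<\epsilon\le r_0$, let $v_\epsilon$ be the convolution of $v$ with a standard radial mollifier of radius $\epsilon$ in $\C^d$. The sub-mean value inequality gives $v_\epsilon\ge v$. So on $\T^d+iy$,
\[
\norm{v_\epsilon-v}_{L^1}=\bar v_\epsilon(y)-\bar v(y)\le C\epsilon,\qquad\norm{\nabla_xv_\epsilon}_{L^1}\le C/\epsilon,
\]
by \eqref{eq:lip} and \eqref{eq:exp} respectively. Thus $\phi(h)\le C(\epsilon+\norm h/\epsilon)$. Take $\epsilon=c\norm h^{1/2}$.
\end{proof}

We measure the density of the orbit of $\alpha$ at scale $N$ by
\[
\theta_N(\alpha)=\frac1N+\sup_{h\in\T^d}D_N(h).
\]

\begin{lemma}\label{lem:LDT}
Suppose that $r:=\theta_N(\alpha)^{1/(2d+2)}\le r_0/2$. Then for all $n\ge N$ and $s>0$,
\[
|\{x\in\T^d:|\ell_n(x)-L_n|>s\}|\le Ce^{-cs/r}.
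\]
\end{lemma}

\begin{proof}
Let $v\in\{u_n,g_n\}$ and $m=\bar v(0)$. Averaging Lemma \ref{lem:shift} over $h$ gives
\begin{equation}\label{eq:L1}
\int_{\T^d}|v(x+iy)-\bar v(y)|\,dx\le Cr^{d+1}\qquad(|y|\le2r).
\end{equation}
For $|\Im z|<r$, bound $v(z)$ by its mean over the ball of radius $r$ about $z$ in $\C^d$. By \eqref{eq:lip} and \eqref{eq:L1},
\[
v(z)\le m+Cr+Cr^{-2d}\,r^d\,r^{d+1}\le m+C_1r.
\]
Cover $\T^d$ by at most $Cr^{-d}$ real balls of radius $r$. If $C_1$ is large enough, \eqref{eq:L1} with $y=0$ shows that each contains a point $x_*$ with $v(x_*)\ge m-C_1r$. Apply Lemma \ref{lem:cartan} with $R=2$ to
\[
V(z)=\frac{v(x_*+rz)-m-C_1r}{2C_1r}.
\]
Since $|v(x_*+rz)-m|\le C_1r(1-2V(z))$, the integral of $e^{c|v-m|/r}$ over each ball is at most $Cr^d$. Therefore $\int_{\T^d}e^{c|v-m|/r}\le C$. Chebyshev's inequality and $\ell_n=u_n-g_n$ finish the proof.
\end{proof}

The only linear algebra we need is the following.

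\begin{lemma}\label{lem:four}
Let $\mu\ge20$. Suppose $M_0,\dots,M_3\in M(2,\C)$ satisfy $|\det M_j|=1$ and $\norm{M_j}\ge\mu$ for all $j$, and $\norm{M_{j+1}M_j}\ge\mu^{-1/3}\norm{M_{j+1}}\norm{M_j}$ for $j\le2$. Then
\[
\Big|\ln\norm{M_3M_2M_1M_0}-\sum_{j=0}^2\ln\norm{M_{j+1}M_j}+\sum_{j=1}^2\ln\norm{M_j}\Big|\le\frac{20}\mu.
\]
\end{lemma}

\begin{proof}
By the singular value decomposition, $Q_j=M_j/\norm{M_j}$ is within $\mu^{-2}$ of a matrix $P_j=a_jb_j^*$, where $a_j,b_j$ are unit vectors. For these rank-one matrices,
\[
\norm{P_3P_2P_1P_0}=\prod_{j=0}^2|b_{j+1}^*a_j|=\prod_{j=0}^2\norm{P_{j+1}P_j}.
\]
Hence $\norm{Q_3Q_2Q_1Q_0}$ differs from $\prod_{j=0}^2\norm{Q_{j+1}Q_j}\ge\mu^{-1}$ by at most $(4+6)\mu^{-2}$. Their ratio is thus within $10/\mu\le1/2$ of $1$, and its logarithm is the expression to be estimated.
\end{proof}

\section{Finite-scale H\"older continuity}\label{sec:finite}

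At a fixed scale, continuity follows directly from \eqref{eq:exp}.

\begin{theorem}\label{thm:finite}
Let $\omega,\alpha\in\T^d$ and $\delta=\norm{A-B}_\rho+\norm{\omega-\alpha}<\delta_0$. For $n\ge2$,
\[
|L_n(A,\omega)-L_n(B,\alpha)|\le C\delta^{b/n},\qquad
\int_{\T^d}\big|\ln|\det A|-\ln|\det B|\big|\le C\delta^{b/2}.
\]
\end{theorem}

\begin{proof}
For $0<\beta\le1$ and $a\ge0$ we have $\beta\ln(1+a)\le\ln(1+a^\beta)\le a^\beta$. Consequently
\begin{equation}\label{eq:log}
|\ln s-\ln t|\le\beta^{-1}|s-t|^\beta(s^{-\beta}+t^{-\beta})\qquad(s,t>0).
\end{equation}
Take $s=|\det A|$, $t=|\det B|$, $\beta=b/2$, and integrate using \eqref{eq:exp}. This gives the second estimate.

Let $A_n$ and $u_n^A$ refer to $(A,\omega)$. All factors have norm at most $1$ and $A$ is Lipschitz on $\T^d$, so $\norm{A_n(x)-B_n(x)}\le Cn^2\delta$. With $\beta=b/n$, \eqref{eq:log} gives
\[
|u_n^A-u_n|\le b^{-1}(Cn^2\delta)^{b/n}\big(e^{-bu_n^A}+e^{-bu_n}\big).
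\]
By \eqref{eq:exp} the integral of the right side is at most $C\delta^{b/n}$. Adding the estimate for the determinants proves the first claim.
\end{proof}

\section{Lyapunov exponents: a uniform rate of convergence for arbitrary frequency}\label{sec:rate}

In this section $\alpha\in\T^d$ is arbitrary, and \emph{all scales $n,n',N,N'$ are powers of $2$}, also in sums. Call $n$ resonant at level $q$ if it belongs to
\[
\mathcal R_q=\{n:D_n(n\alpha)>2^{-q}\},\qquad q=1,2,\dots
\]
We have no control over where the resonant scales lie, but there are few of them.

\begin{lemma}\label{lem:count}
$\#\mathcal R_q\le C_dq^2$, where $C_d$ depends only on $d$.
\end{lemma}

\begin{proof}
Divide $\mathcal R_q$ into $q+2$ classes according to $\log_2n$ modulo $q+2$. Let $n_1<\dots<n_p$ belong to one class, and consider the $2^p$ points
\[
\sum_{i\in I}n_i\alpha\in\T^d,\qquad I\subset\{1,\dots,p\}.
\]
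Take two different subsets, and let $i$ be the largest index lying in just one of them. The two points differ by $\pm(n_i-j)\alpha$, where $|j|\le n_1+\dots+n_{i-1}\le2^{-q-1}n_i$. Their distance is therefore
\[
\norm{n_i\alpha-j\alpha}\ge D_{n_i}(n_i\alpha)-\frac{|j|}{n_i}>2^{-q-1}.
\]
Comparing volumes gives $2^p=O_d(2^{dq})$. So each class has $O_d(q)$ elements.
\end{proof}

The errors we must control are
\[
w_n(x)=\max_{n'\in\{n,2n\},\ 1\le j\le3}|\ell_{n'}(x+jn\alpha)-\ell_{n'}(x)|,\qquad W_N=\sum_{n\ge N}w_n.
\]

\begin{lemma}\label{lem:W}
We have $\norm{W_N}_{L^2}\le C$. If $r=\theta_N(\alpha)^{1/(2d+2)}\le r_0/2$ and $\kappa>0$, then
\[
|\{x\in\T^d:W_N(x)>\kappa\}|\le C\exp(-cr^{-1/3}),
\]
where the last two constants also depend on a lower bound for $\kappa$.
\end{lemma}

\begin{proof}
Since $D_{n'}(jn\alpha)\le jD_n(n\alpha)$ for $n'\ge n$, Lemma \ref{lem:shift} gives $\norm{w_n}_{L^1}\le CD_n(n\alpha)^{1/2}$. By H\"older's inequality and Lemma \ref{lem:bounds},
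\[
\norm{w_n}_{L^2}\le\norm{w_n}_{L^1}^{1/3}\norm{w_n}_{L^4}^{2/3}\le CD_n(n\alpha)^{1/6}.
\]
Each $n\notin\mathcal R_q$ with $D_n(n\alpha)\neq0$ lies in $\mathcal R_{p+1}\setminus\mathcal R_p$ for some $p\ge q$. So Lemma \ref{lem:count} yields
\begin{equation}\label{eq:tail}
\sum_{n\notin\mathcal R_q}\norm{w_n}_{L^2}\le C\sum_{p\ge q}(p+1)^22^{-p/6}\le C2^{-q/7}.
\end{equation}
Taking $q=1$ and adding the at most $C_d$ remaining terms proves the first claim.

If $W_N(x)>\kappa$, then either the terms with $n\notin\mathcal R_q$ add up to more than $\kappa/2$, or $w_n(x)>\kappa/(2C_dq^2)$ for some $n\in\mathcal R_q$ with $n\ge N$. By \eqref{eq:tail} and Lemma \ref{lem:LDT},
\[
|\{W_N>\kappa\}|\le C\kappa^{-1}2^{-q/7}+Cq^2\exp\Big(-\frac{c\kappa}{q^2r}\Big).
\]
Choose $q=\lfloor r^{-1/3}\rfloor$.
\end{proof}

We can now pass from one finite scale to the limit. All exponents below are those of $(B,\alpha)$.

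\begin{theorem}\label{thm:rate}
Let $\lambda>0$, and suppose that $L_N$ and $L_{2N}$ are both within $\lambda/300$ of $\lambda$. Then
\[
|L+L_N-2L_{2N}|\le C\exp\big\{-c\,\theta_N(\alpha)^{-1/(6d+6)}\big\},
\]
where $c,C$ depend only on $A,\rho,d$ and a lower bound for $\lambda$.
\end{theorem}

\begin{proof}
Put $\kappa=\lambda/300$ and $r=\theta_N(\alpha)^{1/(2d+2)}$. The left side is bounded, so we may assume that $\theta_N(\alpha)$ is small. As $N\ge1/\theta_N(\alpha)$, we then have
\[
r\le r_0/2,\qquad N\ge r^{-1/3},\qquad 20/N\le\kappa,\qquad e^{\lambda N/2}\ge20.
\]
Define $s_n=2\ell_{2n}-\ell_n$ and
\[
E_n(x)=2\ell_{4n}(x)-\sum_{j=0}^2\ell_{2n}(x+jn\alpha)+\frac12\sum_{j=1}^2\ell_n(x+jn\alpha).
\]
The function
\[
s_{2n}-s_n-E_n=\sum_{j=1}^2\big(\ell_{2n}(\cdot+jn\alpha)-\ell_{2n}\big)-\frac12\sum_{j=1}^2\big(\ell_n(\cdot+jn\alpha)-\ell_n\big)
\]
has mean zero and modulus at most $3w_n$. Telescoping, we see that $F_{N'}=\sum_{N\le n<N'}E_n$ satisfies
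\begin{equation}\label{eq:tel}
\int_{\T^d}F_{N'}=\int_{\T^d}(s_{N'}-s_N),\qquad|s_{N'}-s_N-F_{N'}|\le3W_N.
\end{equation}
In particular $\norm{F_{N'}}_{L^2}\le C$ for all $N'\ge N$, by Lemmas \ref{lem:bounds} and \ref{lem:W}.

Discard the null set of $x$ whose orbit meets a zero of $\det B$. Let $X$ be the set of remaining points at which
\[
|\ell_N-\lambda|\le2\kappa,\qquad|\ell_{2N}-\lambda|\le2\kappa,\qquad W_N\le\kappa.
\]
Lemmas \ref{lem:LDT} and \ref{lem:W} give $|\T^d\setminus X|\le C\exp(-cr^{-1/3})$. We claim that for $x\in X$ and every $n\ge N$,
\begin{equation}\label{eq:ind}
|\ell_n(x)-\lambda|\le10\kappa,\qquad|F_n(x)|\le\Big(\frac{20}N-\frac{20}n\Big)e^{-\lambda N/2}.
\end{equation}
This is clear for $n=N$. Suppose it holds for $n$. By \eqref{eq:tel},
\[
|s_n(x)-\lambda|\le|s_N(x)-\lambda|+|F_n(x)|+3W_N(x)\le6\kappa+\kappa+3\kappa.
\]
Hence $\ell_{2n}(x)=\frac12(\ell_n(x)+s_n(x))$ is within $10\kappa$ of $\lambda$. Since $w_n(x)\le\kappa$, the numbers $\ell_n(x+jn\alpha)$ and $\ell_{2n}(x+jn\alpha)$, $0\le j\le3$, are all within $11\kappa$ of $\lambda$. For $M_j=\tilde B_n(x+jn\alpha)$ and $\mu=e^{\lambda n/2}$, this gives
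\[
\norm{M_j}\ge\mu,\qquad\frac{\norm{M_{j+1}M_j}}{\norm{M_{j+1}}\norm{M_j}}\ge e^{-44\kappa n}\ge\mu^{-1/3}.
\]
Lemma \ref{lem:four} now says that $2n|E_n(x)|\le20e^{-\lambda n/2}$. As $F_{2n}=F_n+E_n$, we obtain \eqref{eq:ind} for $2n$, and the claim follows.

Finally, integrate $F_{N'}$, using \eqref{eq:ind} on $X$ and the Cauchy--Schwarz inequality on its complement. By \eqref{eq:tel},
\begin{align*}
|(2L_{2N'}-L_{N'})-(2L_{2N}-L_N)|&\le20e^{-\lambda N/2}+C|\T^d\setminus X|^{1/2}\\
&\le C\exp(-cr^{-1/3}).
\end{align*}
Let $N'\to\infty$.
\end{proof}

\section{Weak-H\"older continuity in cocycle and frequency}\label{sec:end}

It remains to estimate $\theta_N$ near a Diophantine frequency, which is a standard equidistribution argument, and to choose $N$.

\begin{lemma}\label{lem:dense}
If $\omega$ satisfies \eqref{eq:DC} and $\norm{\alpha-\omega}\le1/N$, then $\theta_N(\alpha)\le CN^{-1/(d+\sigma+1)}$, with $C=C(d,\tau,\sigma)$.
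\end{lemma}

\begin{proof}
Let $t=N^{-1/(d+\sigma+1)}$ and $h\in\T^d$. Fix a smooth function $\psi$ of integral $1$ supported in the unit ball of $\R^d$, and let $f$ be the periodization of $t^{-d}\psi((x-h)/t)$. Expanding $f$ in a Fourier series gives
\[
\Big|\frac1J\sum_{j=0}^{J-1}f(j\omega)-1\Big|\le\sum_{k\ne0}\frac{|\hat\psi(tk)|}{2J\norm{k\cdot\omega}}\le\frac{Ct^{-d-\sigma}}J=\frac{CtN}J.
\]
For $J=\lfloor CtN\rfloor+1$ this is less than $1$. Thus $f(j\omega)\ne0$, and so $\norm{h-j\omega}\le t$, for some $0\le j\le CtN$. Then $\norm{h-j\alpha}\le t+j/N$, and $D_N(h)\le t+2j/N\le(1+2C)t$. Also $1/N\le t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Constants may now depend on $\omega,\tau,\sigma$ as well. Put
\[
\lambda=L(A,\omega),\qquad T=-\ln\delta,\qquad\eta=\frac1{6(d+1)(d+\sigma+1)},
\]
so that $(1-\gamma)\eta=\gamma$. Let $N$ be the power of $2$ with $N\le T^{1-\gamma}<2N$. For small $\delta$ we have $2\le N\le1/\delta$, and Theorem \ref{thm:finite} gives
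\begin{equation}\label{eq:close}
|L_n(A,\omega)-L_n(B,\alpha)|\le Ce^{-bT/(2N)}\le Ce^{-cT^\gamma}\qquad(n=N,2N).
\end{equation}
As $\delta\to0$ we have $N\to\infty$, so $L_N(A,\omega)$ and $L_{2N}(A,\omega)$ tend to $\lambda$. By \eqref{eq:close}, both $(A,\omega)$ and $(B,\alpha)$ satisfy the hypothesis of Theorem \ref{thm:rate} once $\delta$ is small. Lemma \ref{lem:dense} applies to both frequencies, so for both pairs
\[
|L+L_N-2L_{2N}|\le Ce^{-cN^\eta}\le Ce^{-cT^\gamma}.
\]
Together with \eqref{eq:close}, this proves $|L(A,\omega)-L(B,\alpha)|\le Ce^{-cT^\gamma}$. The estimate for $L'$ follows from the second part of Theorem \ref{thm:finite}.
\end{proof}

\begin{remark}
The constants in Theorem \ref{thm:main} can be chosen to depend on $\omega$ only through $\tau$, $\sigma$ and a lower bound $\lambda_0>0$ for $L(A,\omega)$. The only other dependence in the proof is the speed at which $L_N(A,\omega)$ converges. The set of $\omega$ satisfying \eqref{eq:DC} and $L(A,\omega)\ge\lambda_0$ is compact, because $L=\inf_nL_n$ is upper semicontinuous. On this set $L(A,\cdot)$ is continuous, as just shown, and $L_N$ decreases along powers of $2$. The convergence is therefore uniform, by Dini's theorem.
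\end{remark}

\end{document}
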